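\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{rk}{\begin{quote}{\bf Remark} --}{\end{quote}}
\newenvironment{preuve}{\medbreak\noindent{\bf Proof~---}}{\hfill$\square$\medbreak}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theointro}{Theorem}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\Par}{\mathcal P}
\newcommand{\kb}{\overline{k}}

\title{\bfseries Positive parameters of recursive towers of curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hallouin and Perret proved that a recursive tower has at most one non-zero invariant $\beta_r$, provided that its defining fibre products are irreducible and that their normalization creates few points. We show that the second hypothesis is superfluous. The first can be weakened to a recurrence condition, but it cannot be omitted: for $q\geq4$, every non-empty finite set of positive integers is the support of $(\beta_r)$ for some recursive tower over $\FF_q$. What holds for every good recursive tower, with no hypothesis on the equation or on the choice of components, is the sharp inequality $\sum_r r\beta_r\leq q^{s/2}-1$, where $s$ is the greatest common divisor of the support. The proofs rest on a finiteness theorem of de Franchis type for arbitrary towers.
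\end{abstract}

\tableofcontents

\bigskip

\noindent AMS classification: 11G20, 14G15, 14H05, 14H20, 37B20.

\noindent Keywords: Curves over a finite field, recursive towers, correspondences, Tsfasman--Vl\u{a}du\c{t} invariants, recurrence.

\section*{Introduction}

Let $\T=(Y_n)_{n\geq1}$ be a tower of smooth projective absolutely irreducible curves over $\FF_q$, whose genera $g_n$ tend to infinity. Write $N_r(Y_n)$ for the number of points of $Y_n$ over $\FF_{q^r}$, and $B_r(Y_n)$ for its number of closed points of degree $r$. The asymptotic quality of $\T$ is recorded by
$$
\lambda_r(\T)=\lim_{n\to\infty}\frac{N_r(Y_n)}{g_n},
\qquad
\beta_r(\T)=\lim_{n\to\infty}\frac{B_r(Y_n)}{g_n}.
$$
As in \cite{HST}, the integers $r$ with $\beta_r(\T)>0$ are the {\em positive parameters} of $\T$. They form a set $\Par(\T)$, and $\T$ is {\em good} when this set is not empty. If $A(q)$ is Ihara's constant, the upper limit of $N_1(Y)/g(Y)$ over curves $Y/\FF_q$ of growing genus, the Drinfeld--Vl\u{a}du\c{t} bound reads $\lambda_r(\T)\leq A(q^r)\leq q^{r/2}-1$. Tsfasman's refinement \cite{Ts} says that the {\em deficiency} of \cite{TV},
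\begin{equation}\label{deficiency}
\delta(\T)=1-\sum_{r\geq1}\frac{r\beta_r(\T)}{q^{r/2}-1},
\end{equation}
is non-negative. In principle, a tower could reach $\delta=0$ by combining several degrees, each of which stays below the Drinfeld--Vl\u{a}du\c{t} bound.

Most explicit good towers are {\em recursive}; see the survey \cite{Be22}. This means that, for some curve $X$ and some correspondence $\Gamma\subset X\times X$, each $Y_n$ is the normalization of an irreducible component of
\begin{equation}\label{Cn}
C_n=\{(P_1,\dots,P_n)\in X^n \mid (P_i,P_{i+1})\in\Gamma \text{ for } 1\leq i<n\}.
\end{equation}
Continuing work of Beelen \cite{Be04}, Hallouin and Perret studied the directed graph on $X(\overline{\FF}_q)$ whose edges are the points of $\Gamma$, when both projections of $\Gamma$ have the same degree $d\geq2$. Their main result \cite[Theorem 22]{HP} is that the tower has at most one positive parameter, under two hypotheses:
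\begin{itemize}
\item[(I)] all the curves $C_n$ are irreducible;
\item[(H)] normalizing $C_n$ adds only $o(d^n)$ geometric points.
\end{itemize}
They deduce it from the fact that the graph has at most one finite $d$-regular component. That fact has since been extended by the same authors \cite{HP2}, by Krishnamoorthy \cite{Kr} to all correspondences without a core, and by Bella\"iche \cite{Bel}. These extensions concern finite subsets of $X$, and they do not count the points created by normalization. We know of no published version of the theorem on the $\beta_r$ that dispenses with (I) or (H). Towers with several positive parameters have been obtained from class field theory \cite{Le}, and by pulling a recursive tower back along a finite cover \cite{HST}, but these constructions do not provide a recursion.

\bigskip

The purpose of this paper is to find what is true without (I) and (H). Section~\ref{s_setup} fixes the setting. The curve $\Gamma$ is arbitrary: it may be reducible, its two degrees may differ, and any compatible components of the $C_n$ may be used. We single out the {\em recurrent} towers, in which every initial pattern of components appears again infinitely often. Towers satisfying (I) are recurrent.

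\medbreak

Section~\ref{s_morphisms} does not involve recursive towers. It proves the following analogue of de Franchis' theorem (theorem~\ref{franchis}).

\begin{theointro}
If a tower $\T=(Y_n)$ has at least two positive parameters, then for each large $n$ there are only finitely many separable morphisms from $\T$ to $Y_n$.
\end{theointro}

Two ideas of \cite{HP} underlie the proof. Intersection theory on the square of a curve leaves room for at most two invariant sets, and the tangencies forced by a finite field rule out the borderline case. Hallouin and Perret apply these ideas to cycles of the graph on $X$. We apply them high in the tower, to the singularities of one correspondence, and in a form that tolerates sets which are only approximately invariant. No description of the singular points of $C_n$ is then needed.

\medbreak

Section~\ref{s_recurrence} attaches to every good recursive tower a recurrent tower that is at least as good over every extension of $\FF_q$. The tools are a bound on the degrees of the coordinates and Birkhoff's recurrence theorem. Section~\ref{s_application} draws the main consequences (theorems~\ref{unique}, \ref{main} and~\ref{regular}).

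\begin{theointro}
Let $\T$ be a good recursive tower over $\FF_q$, and let $s=\gcd\Par(\T)$.
\begin{enumerate}
\item One always has
$$
\sum_{r\geq1}r\beta_r(\T)\leq A(q^s)\leq q^{s/2}-1.
$$
In particular, $\delta(\T)=0$ only if $\T$ has a single positive parameter.
\item The tower has a single positive parameter if it is recurrent, for instance if {\rm(I)} holds. The same is true, for every choice of components, if the graph has a finite $d$-regular component.
\end{enumerate}
\end{theointro}

Thus every denominator in (\ref{deficiency}) can be replaced by the one with index $s$, and (H) can be deleted from the theorem of Hallouin and Perret. One would like to delete (I) as well. Section~\ref{s_examples} shows that the resulting statement is false, and that the inequality which replaces it is sharp (proposition~\ref{example} and theorem~\ref{realize}).

\begin{theointro}
Let $q\geq4$. Every non-empty finite set of positive integers is the set of positive parameters of a recursive tower over $\FF_q$, defined by an absolutely irreducible correspondence of some type $(d,d)$ on $\PP^1$. Over $\FF_{25}$ there is such a tower with $d=4$, $\beta_1=2$ and $\beta_2=1$, so that $\sum r\beta_r=\sqrt{25}-1$.
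\end{theointro}

One question is left open: we do not decide whether a recursive tower can have infinitely many positive parameters.

\section{Towers, recursive towers and chains}\label{s_setup}

Throughout, $k=\FF_q$ has characteristic $p$, and $\kb$ is an algebraic closure of $k$.

\subsection{Invariants of a tower}

We use the standard definition \cite[\S7.2]{St}. A {\em tower} $\T$ is a sequence of function fields $F_1\subsetneq F_2\subsetneq\cdots$ with full constant field $k$, with finite separable steps, and with genera $g_n\to\infty$. We write $Y_n$ for the smooth projective model of $F_n$, and we put
$$
L=\bigcup_nF_n,\qquad d_n=[F_n:F_1].
$$
By Weil's bound, the condition on the genus holds as soon as $N_r(Y_n)\to\infty$ for some $r$.

A separable morphism $Y\to Y'$ of degree $e$ satisfies
\begin{equation}\label{cover}
N_r(Y)\leq eN_r(Y'),\qquad g(Y)-1\geq e\,(g(Y')-1).
\end{equation}
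Hence $N_r(Y_n)/d_n$ decreases to a limit $\nu_r(\T)\geq0$, while $(g_n-1)/d_n$ increases to a limit $\gamma(\T)\in(0,+\infty]$. We have
\begin{equation}\label{lambda}
\frac{\nu_r(\T)}{\gamma(\T)}=\lambda_r(\T)=\sum_{j\mid r}j\beta_j(\T).
\end{equation}
So $\T$ is good exactly when $\gamma(\T)$ is finite and some $\nu_r(\T)$ is positive.

A {\em morphism from $\T$ to $Y_n$} is a $k$-embedding of $F_n$ in $L$. For all large $N\geq n$, it is represented by a non-constant morphism $v:Y_N\to Y_n$. Neither the separability of $v$ nor its {\em relative degree}
$$
\theta(v)=\frac{\deg v}{d_N/d_n}
$$
depends on $N$.

\subsection{Recursive towers with arbitrary components}

Let $X$ be a smooth projective absolutely irreducible curve over $k$. A {\em correspondence} is any reduced curve $\Gamma\subset X\times X$ over $k$ whose two projections are finite. Its {\em type} is the pair of their degrees.

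\begin{defi}
A tower is a {\bfseries recursive tower of $(X,\Gamma)$} if there are non-constant points $x_1,x_2,\ldots\in X(L)$ such that $F_n=k(x_1,\dots,x_n)$ and $(x_n,x_{n+1})\in\Gamma(L)$ for all $n$.
\end{defi}

For $X=\PP^1$ this is the usual definition by an arbitrary polynomial in two variables \cite[\S3.1]{Be22}. The curve $Y_n$ is the normalization of the component of $C_n$ with generic point $(x_1,\dots,x_n)$.

We need to keep track of the components that are used. The {\em shape} of a tuple of elements of $L$ is the prime ideal of its polynomial relations over $k$.

\begin{defi}
A {\bfseries chain} of a tower is a sequence $(\xi_i)_{i\geq1}$ of tuples of elements of $L$, all of the same length, such that:
\begin{enumerate}
\item $F_n=k(\xi_1,\dots,\xi_n)$ for all $n$;
\item $L$ is algebraic and separable over each field $K_i=k(\xi_i)$;
\item the pairs $(\xi_i,\xi_{i+1})$ have only finitely many shapes.
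\end{enumerate}
The tuples $(\xi_{a+1},\dots,\xi_{a+n})$ are its {\bfseries windows} of length $n$. The chain is {\bfseries recurrent} if, for each $n$, infinitely many windows have the shape of $(\xi_1,\dots,\xi_n)$. A tower is recurrent if it has a recurrent chain.
\end{defi}

In a chain, the degrees of $K_iK_{i+1}$ over $K_i$ and over $K_{i+1}$ are bounded. The windows of a given length also have only finitely many shapes. This follows by induction, because the shape of $(\xi_a,\dots,\xi_{b+1})$ is determined by those of $(\xi_a,\dots,\xi_b)$ and $(\xi_b,\xi_{b+1})$, together with one of the finitely many maximal ideals of $K_a\cdots K_b\otimes_{K_b}K_bK_{b+1}$.

Fix an affine open subset of $X$, so that each $x_i$ is a tuple of coordinates.

\begin{lem}\label{chain}
Every recursive tower has a chain. If both projections are separable on each component of $\Gamma$, then $(x_i)$ itself is a chain. If $(x_i)_i$ and $(x_{a+i})_i$ satisfy the same relations for some $a\geq1$, then the tower is recurrent. This last condition holds under {\rm(I)}.
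\end{lem}

\begin{preuve}
Let $p^{e_i}$ be the inseparable degree of $F_n/k(x_i)$, which is the same for all $n\geq i$. The separable closure of $k(x_i)$ in $F_i$ is $F_i^{p^{e_i}}$. Therefore $\xi_i=x_i^{1/p^{e_i}}$ has its coordinates in $F_i$, and conditions 1 and 2 hold.

By multiplicativity of inseparable degrees, $e_{i+1}-e_i$ depends only on the component of $\Gamma$ containing $(x_i,x_{i+1})$. Taking the $p$-th root of a whole tuple twists its shape by an automorphism of $k$. So the shape of $(\xi_i,\xi_{i+1})$ is determined by that component and by $e_i$ modulo $[k:\FF_p]$, which gives condition 3. In the separable case, all the $e_i$ equal $e_1=0$.

If $(x_i)$ and $(x_{a+i})$ satisfy the same relations, then $e_{a+i}-e_i$ is constant. Hence $(\xi_i)$ and $(\xi_{a'+i})$ satisfy the same relations for every multiple $a'$ of $a[k:\FF_p]$. Finally, under (I) any $n$ consecutive points $x_i$ form a generic point of $C_n$, and $a=1$ will do.
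\end{preuve}

In a recurrent tower, each window with the shape of $(\xi_1,\dots,\xi_n)$ defines a separable morphism from $\T$ to $Y_n$, by $\xi_i\mapsto\xi_{a+i}$. We call it a {\em shift}. Since $\xi_{a+1}$ is not defined over $F_a$, different values of $a$ give different shifts. Thus {\em there are infinitely many shifts to each $Y_n$}.

\section{Morphisms from a tower to its own curves}\label{s_morphisms}

Lemma~\ref{branches} shows that an irreducible correspondence of large degree cannot nearly preserve two disjoint sets of rational points. Proposition~\ref{zeroone} transfers this to towers, and theorem~\ref{franchis} is a special case of that proposition.

\subsection{Rational branches of a correspondence}

\begin{lem}\label{branches}
Let $Y$ be a smooth projective absolutely irreducible curve of genus $g$ over a finite field $\FF_Q$. Let $Z\subset Y\times Y$ be an absolutely irreducible correspondence of type $(a,b)$ over $\FF_Q$, with normalization $\widetilde Z$. Let $S_1,S_2$ be disjoint non-empty subsets of $Y(\FF_Q)$. Put $s_j=\#S_j$, and let $m_j$ be the number of points of $\widetilde Z(\FF_Q)$ above $S_j\times S_j$. Then
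$$
\frac{Q+2}{Q+1}\left(\frac{m_1^2}{s_1^2}+\frac{m_2^2}{s_2^2}\right)
\leq 2ab+(a+b)(2g+s_1+s_2).
$$
\end{lem}

\begin{preuve}
The Castelnuovo--Severi inequality $Z^2\leq2ab$ \cite[V, Ex.~1.9]{Ha} and the adjunction formula bound the arithmetic genus of $Z$:
\begin{equation}\label{pa}
2p_a(Z)=Z^2+(2g-2)(a+b)+2\leq2ab+2g(a+b).
\end{equation}
Blow up all the points of $S_1\times S_1$ and $S_2\times S_2$. Then blow up the $Q+1$ rational points of each exceptional line. A blow-up at a point where the curve has multiplicity $\mu\geq0$ lowers $2p_a$ by $\mu(\mu-1)$ \cite[V, Cor.~3.7]{Ha}. The last strict transform is geometrically integral, so its arithmetic genus is non-negative. Hence $2p_a(Z)\geq\sum\mu(\mu-1)$, where the sum runs over all the centres.

The normalization map lifts over $\FF_Q$ to every strict transform. Therefore each of the $m_j$ points lies above one of $s_j^2$ centres of the first stage, and above one of $(Q+1)s_j^2$ centres of the second stage. If $c$ of them lie above a given centre, the multiplicity there is at least $c$. Applying the Cauchy--Schwarz inequality to $\sum c(c-1)$ at each stage, we get
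$$
2p_a(Z)\geq\sum_{j=1}^2\left(\frac{m_j^2}{s_j^2}+\frac{m_j^2}{(Q+1)s_j^2}-2m_j\right).
$$
Since $m_j\leq as_j$ and $m_j\leq bs_j$, we have $2m_j\leq(a+b)s_j$. Comparison with (\ref{pa}) ends the proof.
\end{preuve}

\begin{rk}
The second stage produces the factor $\frac{Q+2}{Q+1}>1$. It plays the part of the multiple cycle in \cite[Corollary 9]{HP}. The gain here is a fixed proportion of the main term, and so it survives small errors in the $m_j$.
\end{rk}

\subsection{Sets of points of intermediate density}

\begin{prop}\label{zeroone}
Let $\T$ be a tower, let $m\geq1$, and let $A_n\subset Y_n(\FF_{q^m})$ be subsets such that $Y_{n+1}\to Y_n$ sends $A_{n+1}$ into $A_n$. Suppose that $\alpha=\lim\#A_n/d_n$ satisfies
$$
0<\alpha<\nu_m(\T).
$$
Then there is $\varepsilon>0$ with the following property. For each large $n$, only finitely many morphisms from $\T$ to $Y_n$ are represented by a map $v:Y_N\to Y_n$, with $N\geq n$, such that $\theta(v)\leq1+\varepsilon$ and $v(A_N)\subset A_n$.
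\end{prop}

\begin{preuve}
The sequence $\#A_n/d_n$ is non-increasing, so $\alpha$ exists and is a lower bound for it. Put $Q=q^m$ and $\nu=\nu_m(\T)$. For $\varepsilon>0$, let
$$
\rho=\frac{\nu+\alpha-2(1+\varepsilon)^2\alpha}{(1+\varepsilon)(\nu-\alpha)},
\qquad
\eta=2\,\frac{Q+2}{Q+1}\,\frac{\rho^2}{1+\varepsilon}-2.
$$
Then $\rho\leq1/(1+\varepsilon)$, and $\rho\to1$ as $\varepsilon\to0$. We fix $\varepsilon$ so small that $\rho>0$ and $\eta>0$. Let $S_1=A_n$ and $S_2=Y_n(\FF_Q)\setminus A_n$. For $n$ large, their cardinalities satisfy
$$
0<s_1\leq(1+\varepsilon)\alpha d_n,
\qquad
0<s_2\leq(1+\varepsilon)(\nu-\alpha)d_n.
$$
We fix such an $n$.

Let $v$ be as in the statement, and write $\theta=\theta(v)$. Let $u:Y_N\to Y_n$ be the map of the tower, of degree $e=d_N/d_n$. Denote by $M_j$ the number of $P\in Y_N(\FF_Q)$ for which both $u(P)$ and $v(P)$ lie in $S_j$. Each of the sets $u^{-1}(S_1)$ and $v^{-1}(S_1)$ contains $A_N$ and has at most $(1+\varepsilon)^2\alpha d_N$ elements. As $\#A_N\geq\alpha d_N$ and $\#Y_N(\FF_Q)\geq\nu d_N$, it follows that
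\begin{align*}
M_1&\geq\alpha d_N\geq\rho es_1,\\
M_2&\geq\left(\nu+\alpha-2(1+\varepsilon)^2\alpha\right)d_N\geq\rho es_2.
\end{align*}
We also have $M_1\leq\theta es_1$, whence $\theta\geq\rho$.

Let $Z$ be the image of $(u,v):Y_N\to Y_n\times Y_n$, and let $e'$ be the degree of $Y_N\to\widetilde Z$. The curve $Z$ is absolutely irreducible, of type $(a,b)$ with $a=e/e'$ and $b=\theta a$. In the notation of lemma~\ref{branches}, we have $m_j\geq M_j/e'\geq\rho as_j$. Dividing the inequality of that lemma by $ab$, and using $ab\leq(1+\varepsilon)a^2$, gives
$$
\eta\leq\left(\frac1a+\frac1b\right)\bigl(2g_n+N_m(Y_n)\bigr)
\leq\frac{1+\rho^{-1}}{a}\bigl(2g_n+N_m(Y_n)\bigr).
$$
So $a$ and $b$ are bounded independently of $v$ and $N$.

Thus $Z$ has bounded degree in a fixed projective embedding of $Y_n\times Y_n$. It is defined over the finite field $k$, so there are only finitely many possibilities for $Z$. Regard $u$ and $v$ as points of $Y_n(L)$. Then $v$ lies in the fibre of $Z$ above the fixed point $u$, and this fibre is finite. Hence there are only finitely many $v$.
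\end{preuve}

\subsection{A finiteness theorem of de Franchis type}

\begin{theo}\label{franchis}
Let $\T$ be any tower with at least two positive parameters. For each large $n$, there are only finitely many separable morphisms from $\T$ to $Y_n$.
\end{theo}

\begin{preuve}
Let $r<r'$ be positive parameters and let $m=rr'$. The tower is good, so $\gamma(\T)$ is finite. By (\ref{lambda}), we have $\lambda_r>0$ and $\lambda_m\geq\lambda_r+r'\beta_{r'}$, hence $0<\nu_r<\nu_m$. We may therefore apply proposition~\ref{zeroone} with $A_n=Y_n(\FF_{q^r})$. Every morphism $v:Y_N\to Y_n$ over $k$ sends $A_N$ into $A_n$. If $v$ is separable and $g_n\geq2$, then (\ref{cover}) gives
$$
\theta(v)\leq\frac{(g_N-1)/d_N}{(g_n-1)/d_n}\leq\frac{\gamma(\T)}{(g_n-1)/d_n}.
$$
The right-hand side is at most $1+\varepsilon$ for $n$ large. So both conditions of the proposition hold for every separable $v$.
\end{preuve}

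\section{Recurrence in a recursive tower}\label{s_recurrence}

A chain need not be recurrent, but compactness provides a recurrent limit of its windows (proposition~\ref{limit}). For this limit to be a tower, the windows must not all have genus $0$ or $1$. Proposition~\ref{height} is what excludes this.

\subsection{Degrees of the coordinates in a good tower}

The {\em heights} of a chain are the numbers $h_i=[F_n:K_i]/d_n$. They do not depend on the choice of $n\geq i$.

\begin{prop}\label{height}
In a good tower, the heights of any chain are bounded above.
\end{prop}

\begin{preuve}
Extending the constants does not change any degree, so we may assume that $\nu_1(\T)>0$. Let $D$ be an upper bound for the degrees $[K_iK_{i+1}:K_i]$. A function field of genus $0$ or $1$ with constant field $k$ has at most $\max\bigl(q^3,24(\sqrt q+1)^2\bigr)$ automorphisms over $k$. Fix $\ell$ such that $2^\ell$ exceeds this number.

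For $a\geq1$, put $e=[F_{a+\ell}:F_a]$, so that $2^\ell\leq e\leq D^\ell$. Let $M$ be the Galois closure of $F_{a+\ell}/F_a$, and let $G$ be its Galois group.

If no rational place of $F_a$ splits completely in $F_{a+\ell}$, then
$$
\frac{N_1(Y_{a+\ell})}{d_{a+\ell}}\leq\left(1-D^{-\ell}\right)\frac{N_1(Y_a)}{d_a}.
$$
This is impossible for large $a$, since $\nu_1(\T)>0$. So some rational place splits completely in $F_{a+\ell}$, hence in $M$, and the constant field of $M$ is $k$.

The field $M$ is the compositum of at most $e$ conjugates of $F_{a+\ell}$, and the different of a compositum divides the product of the differents. By the Riemann--Hurwitz formula, for large $a$,
\begin{equation}\label{genusM}
\frac{g(M)-1}{[M:F_1]}
\leq\frac{g_a-1}{d_a}+D^\ell\left(\frac{g_{a+\ell}-1}{d_{a+\ell}}-\frac{g_a-1}{d_a}\right)
\leq\gamma(\T)+1.
\end{equation}

Let $W\subset M$ be the compositum of the images of $K_a\cdots K_{a+\ell}$ under $G$. Since $G$ fixes $K_a$, the field $W$ lies in the Galois closure of $K_a\cdots K_{a+\ell}$ over $K_a$, and so $[W:K_a]\leq(D^\ell)!$. Since $WF_a=M$, the group $G$ acts faithfully on $W$. As $\#G\geq2^\ell$, the choice of $\ell$ forces $g(W)\geq2$. The extension $M/W$ is separable, so
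$$
g(M)-1\geq[M:W]\geq\frac{[M:K_a]}{(D^\ell)!}=\frac{h_a\,[M:F_1]}{(D^\ell)!}.
$$
With (\ref{genusM}), this gives $h_a\leq(D^\ell)!\,(\gamma(\T)+1)$ for all large $a$.
\end{preuve}

\begin{rk}
Suppose that $\Gamma$ is irreducible, with separable projections of different degrees. The heights then form a non-constant geometric progression. In a good tower they are also bounded below, since $\nu_r(\T)\leq h_iN_r(X)$. So no choice of components gives a good tower. Under (I), this is the theorem of Garcia and Stichtenoth on skew pyramids \cite{GS}.
\end{rk}

\subsection{Recurrent limits}

\begin{prop}\label{limit}
Let $\T$ be a tower with a chain $(\xi_i)$ whose heights are at most $h$. Suppose that some $\nu_r(\T)$ is positive. Then there is a tower $\T'$ with a recurrent chain, each window of which has the shape of a window of $(\xi_i)$, such that for all $r\geq1$
$$
\nu_r(\T')\geq\nu_r(\T)/h
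\qquad\text{and}\qquad
\lambda_r(\T')\geq\lambda_r(\T).
$$
\end{prop}

\begin{preuve}
Let $\Omega_n$ be the finite set of shapes of the windows of length $n$. Forgetting the last entry defines maps $\Omega_{n+1}\to\Omega_n$, whose inverse limit $\Omega$ is a non-empty compact metrizable space. Forgetting the first entry defines a continuous map $\tau:\Omega\to\Omega$. By Birkhoff's recurrence theorem \cite[Theorem 1.1]{Fu}, there is $w=(w_n)\in\Omega$ such that $\tau^a(w)\to w$ along a sequence of integers $a$ tending to infinity.

The union of the prime ideals $w_n$ is a prime ideal in a polynomial ring with infinitely many variables. In the fraction field of the quotient, we obtain tuples $\xi'_1,\xi'_2,\dots$ such that $(\xi'_1,\dots,\xi'_n)$ has shape $w_n$. By the choice of $w$, each of these shapes recurs infinitely often. Put $F'_n=k(\xi'_1,\dots,\xi'_n)$, with model $Y'_n$ and degree $d'_n$ over $F'_1$.

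For each $n$ there is an $a$ such that $\xi'_i\mapsto\xi_{a+i}$ identifies $F'_n$ with the subfield $K_{a+1}\cdots K_{a+n}$ of $L$. Hence $F'_n$ has constant field $k$ and is separable over each $k(\xi'_i)$ with $i\leq n$. It is strictly larger than $F'_{n-1}$, because $\xi_{a+n}$ is not defined over $F_{a+n-1}$.

For $N\geq a+n$, the same identification gives a separable morphism $Y_N\to Y'_n$ of degree $h_{a+1}d_N/d'_n$. By (\ref{cover}),
$$
N_r(Y'_n)\geq\frac{\nu_r(\T)}{h}\,d'_n.
$$
For a suitable $r$ this tends to infinity. So $\T'=(F'_n)$ is a tower, $(\xi'_i)$ is a recurrent chain of it, and the first inequality holds. Once $g(Y'_n)\geq2$, formula (\ref{cover}) also gives
$$
\frac{N_r(Y'_n)}{g(Y'_n)-1}\geq\frac{N_r(Y_N)}{g_N-1}.
$$
Letting $N$ and then $n$ tend to infinity, we obtain the second inequality.
\end{preuve}

\section{Application to the invariants of recursive towers}\label{s_application}

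We now combine the two preceding sections. Theorem~\ref{unique} removes (H), and theorem~\ref{main} is the statement that needs no hypothesis. Theorem~\ref{regular} computes all the $\nu_r$ when the graph has a finite regular component.

\subsection{Uniqueness and the main inequality}

\begin{theo}\label{unique}
A recurrent tower has at most one positive parameter. In particular, this is true of every recursive tower satisfying {\rm(I)}.
\end{theo}

\begin{preuve}
The shifts are infinitely many separable morphisms from the tower to each $Y_n$. Theorem~\ref{franchis} gives the first assertion, and lemma~\ref{chain} gives the second.
\end{preuve}

\begin{theo}\label{main}
Let $\T$ be a good recursive tower over $\FF_q$, and let $s=\gcd\Par(\T)$. Then
$$
\sum_{r\geq1}r\beta_r(\T)\leq A(q^s)\leq q^{s/2}-1.
$$
\end{theo}

\begin{preuve}
By lemma~\ref{chain} and propositions~\ref{height} and~\ref{limit}, there is a recurrent tower $\T'$ with $\lambda_r(\T')\geq\lambda_r(\T)$ for all $r$. It is good, so by theorem~\ref{unique} it has exactly one positive parameter $t$. By (\ref{lambda}), $\lambda_r(\T')$ equals $t\beta_t(\T')$ if $t\mid r$, and it vanishes otherwise.

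Every $r\in\Par(\T)$ has $\lambda_r(\T')>0$, so it is a multiple of $t$. Therefore $t\mid s$. For every $m\geq1$ we get
$$
\sum_{r\leq m}r\beta_r(\T)\leq\lambda_{m!}(\T)\leq t\beta_t(\T')=\lambda_s(\T')\leq A(q^s),
$$
and it remains to let $m$ tend to infinity.
\end{preuve}

\begin{cor}
Let $\T$ be a good recursive tower, let $s=\gcd\Par(\T)$ and let $r_0=\min\Par(\T)$. Then
$$
\delta(\T)\geq1-\frac{q^{s/2}-1}{q^{r_0/2}-1},
$$
and the inequality is strict if $\T$ has several positive parameters. Thus a recursive tower has deficiency zero if and only if it has a single positive parameter $r$ and $\lambda_r(\T)=q^{r/2}-1$.
\end{cor}

\begin{preuve}
In each non-zero term of (\ref{deficiency}), the denominator is at least $q^{r_0/2}-1$, with equality only for $r=r_0$. Theorem~\ref{main} gives the inequality, and the last assertion follows since $s\leq r_0$.
\end{preuve}

\begin{rk}
The proof of theorem~\ref{main} uses $\T$ only through the inequalities $\lambda_r(\T)\leq\lambda_r(\T')$. By (\ref{cover}), these pass to any tower whose field is a separable algebraic extension of $L$. So the theorem also holds for the pull-backs considered in \cite{HST} and \cite[Corollary 24]{HP}, and for extensions of $L$ of infinite degree.
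\end{rk}

\subsection{Correspondences with a finite regular set}

Let $\Gamma$ be of type $(d,d)$. A finite non-empty set $\Sigma\subset X(\kb)$ is {\em $d$-regular} if, in the graph of $\Gamma$, each of its points has $d$ distinct outgoing neighbours and $d$ distinct incoming neighbours, all of them in $\Sigma$.

\begin{theo}\label{regular}
Suppose that $\Gamma$ has a $d$-regular set $\Sigma$, and let $r$ be the least integer such that $\Sigma\subset X(\FF_{q^r})$. Then every recursive tower $\T$ of $(X,\Gamma)$ satisfies
$$
\nu_m(\T)=
\begin{cases}
\#\Sigma&\text{if } r\mid m,\\
0&\text{otherwise.}
\end{cases}
$$
Hence $r\beta_r(\T)=\#\Sigma/\gamma(\T)$, and $\beta_m(\T)=0$ for $m\neq r$.
\end{theo}

\begin{preuve}
Both projections of $\Gamma$ are finite and flat of degree $d$, with $d$ points above each point of $\Sigma$. So they are \'etale above $\Sigma$, and separable on every component. Thus $(x_i)$ is a chain.

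Each of the $n$ coordinate maps $C_n\to X$ is then \'etale above $\Sigma$. The preimage of $\Sigma$ is the same for all of them: it is the set of paths with vertices in $\Sigma$. These paths are smooth points of $C_n$, rational over $\FF_{q^r}$. In any recursive tower of $(X,\Gamma)$, they give a subset $A_n\subset Y_n(\FF_{q^r})$ with $\#A_n=\#\Sigma\cdot[F_n:k(x_i)]$ for each $i\leq n$. Therefore all the heights equal $1$, and $\#A_n=\#\Sigma\cdot d_n$. In particular, $\nu_m(\T)\geq\#\Sigma$ when $r\mid m$.

Proposition~\ref{limit} with $h=1$ gives a recursive tower $\T'$ of $(X,\Gamma)$ whose sequence of points is a recurrent chain, and which satisfies $\nu_m(\T')\geq\nu_m(\T)$. To prove the upper bounds, we may replace $\T$ by $\T'$. There are then infinitely many shifts to each $Y_n$. They have relative degree $1$, because the heights are $1$, and they send $A_N$ into $A_n$. For $r\mid m$, proposition~\ref{zeroone} thus excludes $\nu_m>\#\Sigma$.

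Suppose now that $r\nmid m$. Some point of $\Sigma$ is not rational over $\FF_{q^m}$. The $d_n$ points of $Y_n$ above it are rational over $\FF_{q^{mr}}$ but not over $\FF_{q^m}$, so $\nu_m\leq\nu_{mr}-1$. If $\nu_m$ were positive, the shifts would contradict proposition~\ref{zeroone} applied to the subsets $Y_n(\FF_{q^m})\subset Y_n(\FF_{q^{mr}})$. So $\nu_m=0$. The values of the $\beta_m$ follow from (\ref{lambda}).
\end{preuve}

\section{Recursive towers with several positive parameters}\label{s_examples}

Hess, Stichtenoth and Tutdere \cite[Theorem 3.6]{HST} obtain several positive parameters by pulling a good tower back along a cover with prescribed residue degrees. We show that such a pull-back can itself be recursive. The method is to push a correspondence forward by a map $\varphi$. Two consecutive edges of the image may then be joined at different points of a fibre of $\varphi$. We use this freedom once, at the bottom of the tower, and the resulting sequence of points is numbered from $x_0$.

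\subsection{An illustration over $\FF_{25}$}

Let $k=\FF_{25}$, and let $Z\subset\PP^1\times\PP^1$ be the correspondence $y'^2=(y^2+1)/2y$. It defines the irreducible tower $E_n=k(y_1,\dots,y_n)$ of \cite{GSR}, whose graph is drawn in \cite[Figure 2]{HP}. The extension $E_n/k(y_1)$ has degree $2^{n-1}$ and is unramified outside $\PP^1(\FF_5)$. The eight roots of
\begin{equation}\label{eight}
y^8-y^4+1=(y^2+y+2)(y^2-y+2)(y^2+2y+3)(y^2-2y+3),
\end{equation}
which are the generators of $k^*$, split completely in it.

Put $\varphi(y)=y^2-y$ and $\Gamma=(\varphi\times\varphi)(Z)$. Choose $y_0$ such that $(y_0,1-y_1)\in Z$, and let $x_i=\varphi(y_i)$ for $i\geq0$.

\begin{prop}\label{example}
The correspondence $\Gamma$ is absolutely irreducible of type $(4,4)$. The fields $k(x_0,\dots,x_n)$ form a recursive tower of $(\PP^1,\Gamma)$ with $\beta_1=2$, $\beta_2=1$, and $\beta_r=0$ for $r\geq3$. It gives equality in theorem~\ref{main}.
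\end{prop}

\begin{preuve}
The map $\varphi\times\varphi$ is the quotient by the group of order $4$ generated by $y\mapsto1-y$ on each factor. The point $(1,1)$ lies on $Z$, and its three other images $(0,1)$, $(1,0)$, $(0,0)$ do not. So the stabilizer of $Z$ is trivial, and $Z\to\Gamma$ is birational. This proves the first assertion. As $\varphi(1-y_1)=x_1$, every pair $(x_i,x_{i+1})$ lies on $\Gamma$. By birationality, for $n\geq1$,
$$
k(x_0,\dots,x_n)=E_n(y_0)=E_n\left(\sqrt{(1-y_1)^4-1}\right).
$$

Let $\alpha$ be a root of (\ref{eight}), and put $u=1-\alpha\notin\FF_5$. The non-zero element $w=u^5-u$ satisfies $w^5=-w$, hence $w^{12}=-1$, and it is not a square in $k$. So $u^4-1=w/u$ is a square exactly when $u$ is not, that is, when the norm of $u$ is not a square in $\FF_5$. This norm is the value at $1$ of the minimal polynomial of $\alpha$. For the four factors in (\ref{eight}), these values are $4,2,1,2$. Hence the places of $E_n$ above four of the roots split in $E_n(y_0)$, and those above the other four are inert.

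It follows that $E_n(y_0)$ has constant field $k$ and degree $2^n$ over $k(y_1)$. It has at least $4\cdot2^n$ places of degree $1$ and at least $2\cdot2^n$ places of degree $2$. In particular, these fields form a tower. The extension $E_n(y_0)/k(y_1)$ is tame and unramified outside the six points of $\PP^1(\FF_5)$, so its genus is at most $2\cdot2^n+1$. Thus $\beta_1\geq2$ and $\beta_2\geq1$. Theorem~\ref{main} gives $\sum r\beta_r\leq4$, which determines all the $\beta_r$.
\end{preuve}

\subsection{Prescribing the positive parameters}

\begin{theo}\label{realize}
Let $q\geq4$, and let $R$ be a non-empty finite set of positive integers. There exist an absolutely irreducible correspondence $\Gamma$ of some type $(d,d)$ on $\PP^1$ over $\FF_q$, with separable projections, and a recursive tower $\T$ of $(\PP^1,\Gamma)$ such that $\Par(\T)=R$.
\end{theo}

We start from the tower of Bassa and Ritzenthaler \cite[\S2]{BR}. For $q\geq4$, their construction provides maps $f_1,f_2:\PP^1\to\PP^1$ of degree $q+1$ over $k$, and a set $S\subset\PP^1(\FF_{q^2})$ of $q$ points, at most one of them rational, with the following properties.
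\begin{itemize}
\item[(a)] Each $f_i$ is a cyclic Galois cover over $k$. It has two branch points, which are conjugate of degree $2$, lie in $S$, and are totally ramified.
\item[(b)] One has $f_i^{-1}(\infty)=\PP^1(\FF_q)$ and $f_i^{-1}(S)=\PP^1(\FF_{q^2})\setminus\PP^1(\FF_q)$.
\item[(c)] There is a point $P_0$, fixed by both maps, at which $f_1$ is totally ramified and $f_2$ is unramified.
\end{itemize}
In the notation of \cite{BR}, these objects are $f$, $g$, $f(\mathcal R)$ and $Q$.

Let $t_1$ be transcendental, let $f_1(t_{i+1})=f_2(t_i)$ for $i\geq1$, and put
$$
z_1=f_1(t_1),\qquad E_n=k(t_1,\dots,t_n).
$$
By (c), the extension $E_n/k(z_1)$ has degree $(q+1)^n$ and is totally ramified above $P_0$. By (a) and (b), it is tame, it is unramified outside $S$, and $\infty$ splits completely in it. The set $\PP^1(\FF_q)$ is $(q+1)$-regular for the correspondence $f_1(y)=f_2(x)$. So theorem~\ref{regular} shows that, for each $r$,
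\begin{equation}\label{few}
\text{$E_n$ has $o\bigl((q+1)^n\bigr)$ places of degree $r$ not above $z_1=\infty$.}
\end{equation}
This tower settles the case $R=\{1\}$, and we assume from now on that $R\neq\{1\}$.

\medbreak

{\bfseries\noindent The map $\varphi$~---} For each $r\in R\setminus\{1\}$, choose a closed point of degree $r$ on $\PP^1$, and let $U_r$ be its image under $f_2$. Since $f_2$ is Galois, all the points above $U_r$ have degree $r$. So the $U_r$ are pairwise distinct, and different from $\infty$.

If $q$ is odd, we require that no $U_r$ be a branch point of $f_1$ or $f_2$. By (b), this is automatic for $r\geq3$. It can be arranged for $r=2$, because $S$ has $q\geq5$ points and at most four of them are branch points.

If $U_r$ is rational, then $r$ divides $q+1$. As neither $q-1$ nor $q$ divides $q+1$, this happens for at most $q-2$ values of $r$. So there are two distinct points $a,b\in\FF_q$ that differ from all the $U_r$, and we may assume $a\notin S$.

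Put $\epsilon=2$ if $1\in R$, and $\epsilon=1$ otherwise. For a large odd integer $m$, let $\ell=\epsilon+m\sum_r\deg U_r$, and let $\varphi$ be a function on $\PP^1$ over $k$ with divisor
$$
(a)+(\ell-1)(b)-\epsilon(\infty)-m\sum_{r\in R\setminus\{1\}}U_r.
$$
It has degree $\ell$, and it is separable because it has a simple zero.

\begin{lem}\label{disjoint}
For $m$ large, the following holds. Let $E/\kb(z)$ be a finite separable extension, unramified outside $S$, and let $i\in\{1,2\}$. If $t'$ is such that $z'=f_i(t')$ satisfies $\varphi(z')=\varphi(z)$ and $z'\neq z$, then $[E(t'):E]=(\ell-1)(q+1)$.
\end{lem}

\begin{preuve}
Let $c\in\PP^1(\kb)$ be a branch point of $f_i$. We first find a point $u\notin S$ with $\varphi(u)=\varphi(c)$, at which the ramification index of $\varphi$ is $1$ if $q$ is odd, and at most $2$ if $q$ is even.

The point $c$ is not rational, so it is not a zero of $\varphi$. If it is a pole, then $q$ is even and $u=\infty$ will do. Otherwise, let $C$ be the number of geometric zeros and poles of $\varphi$, which does not depend on $m$. The non-zero differential $d\varphi/\varphi$ has at most $C$ poles, all simple, and so it has fewer than $C$ zeros, counted with multiplicity. At a point of the fibre of $c$ with ramification index $e\geq2$, it vanishes to order at least $e-1\geq e/2$. Hence this fibre contains at least $\ell-2C$ unramified points. When $\ell>2C+q$, one of them lies outside $S$.

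Since $a\notin S$, the completion of $E$ at a place above $z=a$ is $\kb((\varphi(z)))$. Over this field, the minimal polynomial of $z$ over $\kb(\varphi(z))$ has two irreducible factors, of degrees $1$ and $\ell-1$, which correspond to the zeros $a$ and $b$. The root of the first is $z$. Therefore $[E(z'):E]=\ell-1$.

In particular, the curve $\varphi(z)=\varphi(z')$ has exactly one component besides the diagonal. This component passes through $(u,c)$, since $u\neq c$. Take a place of $\kb(z,z')$ above $(u,c)$. Its ramification index over $\kb(z')$ is at most that of $\varphi$ at $u$, so it is prime to $q+1$. The place is unramified in $E(z')$, because $u\notin S$. As $f_i$ is totally ramified above $c$, the extension $E(t')/E(z')$ has a ramification index divisible by $q+1$. So its degree is $q+1$.
\end{preuve}

\begin{lem}\label{birational}
For $m$ large, the map $(\varphi\circ f_1,\varphi\circ f_2):\PP^1\to\PP^1\times\PP^1$ is birational onto its image.
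\end{lem}

\begin{preuve}
Let $K\subset\kb(t)$ be the field generated over $\kb$ by $\varphi(f_1(t))$ and $\varphi(f_2(t))$, and fix $i\in\{1,2\}$. The element $t$ has $\ell(q+1)$ conjugates $t'$ over $\kb(\varphi(f_i(t)))$. Exactly $q+1$ of them satisfy $f_i(t')=f_i(t)$. By lemma~\ref{disjoint} with $E=\kb(t)$ and $z=f_i(t)$, the others are all conjugate over $\kb(t)$. The conjugates of $t$ over $K$ thus include either none or all of these others.

In the first case, $f_i(t)\in K$ and $[\kb(t):K]\leq q+1$. In the second, $[\kb(t):K]>(\ell-1)(q+1)$, which forces $K=\kb(\varphi(f_i(t)))$. In view of the degrees, the same case occurs for $i=1$ and $i=2$.

The second case is impossible, because by (c) the maps $\varphi\circ f_1$ and $\varphi\circ f_2$ have different ramification indices at $P_0$. So $K$ contains $f_1(t)$ and $f_2(t)$. By (c) again, $\kb(t)/K$ is both totally ramified and unramified at $P_0$. Hence $K=\kb(t)$.
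\end{preuve}

\medbreak\noindent{\bf Proof of theorem~\ref{realize}~---}
Let $\Gamma$ be the image in lemma~\ref{birational}. It is absolutely irreducible, and its projections are separable of degree $d=\ell(q+1)$. Choose $t_0$ such that
$$
\varphi(f_2(t_0))=\varphi(z_1),\qquad f_2(t_0)\neq z_1,
$$
and put $x_i=\varphi(f_1(t_i))$ for $i\geq0$. Then $x_{i+1}=\varphi(f_2(t_i))$, so $(x_i,x_{i+1})\in\Gamma$ for all $i\geq0$. By lemma~\ref{birational}, we have $k(x_0,x_1)=k(t_0)$, and $k(x_0,\dots,x_{n+1})=E_n(t_0)$ for $n\geq1$.

The degree of $t_0$ over $k(z_1)$ is at most $(\ell-1)(q+1)$. By lemma~\ref{disjoint}, it takes this value even over $\kb E_n$. Hence $E_n(t_0)$ has constant field $k$, and it has degree $(q+1)^n$ over $M=k(z_1,t_0)$. The successive steps in the sequence $k(x_0,\dots,x_n)$ are separable, of degrees $d$, then $(\ell-1)(q+1)$, then always $q+1$.

We claim that the degrees of the places of $M$ above $z_1=\infty$ form exactly the set $R$. The curve $\varphi(z)=\varphi(f_2(t))$ has two components: the graph $z=f_2(t)$, and a curve with function field $M$. We examine its geometric branches at a point $(\infty,T)$, where $T$ is a pole of $\varphi\circ f_2$.
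\begin{itemize}
\item Suppose that $T$ lies above $U_r$. The orders of the poles of $\varphi$ at $\infty$ and of $\varphi\circ f_2$ at $T$ are $\epsilon$ and an odd number. They are coprime, so there is a single branch. It is not on the graph, and it gives a place of $M$ of degree $\deg T=r$.
\item Suppose that $f_2(T)=\infty$, so that $T$ is rational. At $(\infty,T)$ the curve has local degree $\epsilon$ over the $t$-line, and the graph accounts for one branch. If $\epsilon=1$, there is no other. If $\epsilon=2$, there is exactly one other, and it gives a rational place of $M$.
\end{itemize}
This proves the claim.

These places split completely in $E_n(t_0)/M$, because $\infty$ splits completely in $E_n/k(z_1)$. The degree of $E_n(t_0)$ over $E_n$ is bounded, so by (\ref{few}) the other places of any given degree are $o((q+1)^n)$ in number. Thus our fields form a tower $\T$, and the number of places of degree $r$ of $E_n(t_0)$, divided by $(q+1)^n$, has a positive limit exactly when $r\in R$. Finally, $E_n(t_0)/M$ is tame and unramified outside a fixed finite set, so the genus is $O((q+1)^n)$. Therefore $\Par(\T)=R$.
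\hfill$\square$\medbreak

Call a tower {\em eventually recurrent} if it has a chain that satisfies the recurrence condition once finitely many initial terms are removed. This covers every eventually periodic choice of components.

\begin{cor}
For $q\geq4$, the sets of positive parameters of the good eventually recurrent recursive towers over $\FF_q$ are exactly the non-empty finite sets of positive integers.
\end{cor}

\begin{preuve}
In the towers just constructed, $(x_i)_{i\geq1}$ and $(x_{i+1})_{i\geq1}$ satisfy the same relations. So every non-empty finite set occurs.

Conversely, let $\T$ be good, and suppose that $(\xi_{a+i})_{i\geq1}$ is recurrent. Put $F'_n=k(\xi_{a+1},\dots,\xi_{a+n})$ and $c=[F_{a+1}:K_{a+1}]$, so that $[F_{a+n}:F'_n]\leq c$. By (\ref{cover}), the $F'_n$ form a good tower $\T'$. By theorem~\ref{unique}, it has a single positive parameter $t$. We conclude as in \cite[\S3.1]{HST}: a place of degree $r$ of $F_{a+n}$ lies above a place of $F'_n$ of degree between $r/c$ and $r$, so
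$$
\beta_r(\T)\leq c\sum_{r/c\leq j\leq r}\beta_j(\T').
$$
The right-hand side vanishes for $r>ct$.
\end{preuve}

For a recursive tower that is not eventually recurrent, theorem~\ref{main} shows that the series $\sum r\beta_r$ converges. Our argument does not show that it has only finitely many non-zero terms.

\begin{thebibliography}{HST11}

\bibitem[BR20]{BR} A. Bassa and C. Ritzenthaler, {\em Good recursive towers over prime fields exist}, Math. Ann. {\bf 378} (2020); arXiv:1807.05714.

\bibitem[Bee04]{Be04} P. Beelen, {\em Graphs and recursively defined towers of function fields}, J. Number Theory {\bf 108} (2004), 217--240.

\bibitem[Bee22]{Be22} P. Beelen, {\em A survey on recursive towers and Ihara's constant}, arXiv:2203.03310.

\bibitem[Bel23]{Bel} J. Bella\"iche, {\em On self-correspondences on curves}, Algebra Number Theory {\bf 17} (2023); arXiv:2004.09689.

\bibitem[Fur81]{Fu} H. Furstenberg, {\em Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

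\bibitem[GS00]{GS} A. Garcia and H. Stichtenoth, {\em Skew pyramids of function fields are asymptotically bad}, in Coding theory, cryptography and related areas, Springer, 2000, 111--113.

\bibitem[GSR03]{GSR} A. Garcia, H. Stichtenoth and H.-G. R\"uck, {\em On tame towers over finite fields}, J. Reine Angew. Math. {\bf 557} (2003), 53--80.

\bibitem[HP14]{HP} E. Hallouin and M. Perret, {\em Recursive towers of curves over finite fields using graph theory}, Mosc. Math. J. {\bf 14} (2014), no.~4; arXiv:1212.3465.

\bibitem[HP15]{HP2} E. Hallouin and M. Perret, {\em A graph aided strategy to produce good recursive towers over finite fields}, arXiv:1503.06591.

\bibitem[Har77]{Ha} R. Hartshorne, {\em Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HST11]{HST} F. Hess, H. Stichtenoth and S. Tutdere, {\em On the invariants of towers of function fields over finite fields}, arXiv:1111.5600.

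\bibitem[Kri18]{Kr} R. Krishnamoorthy, {\em Correspondences without a core}, Algebra Number Theory {\bf 12} (2018); arXiv:1704.00335.

\bibitem[Leb08]{Le} P. Lebacque, {\em On Tsfasman--Vl\u{a}du\c{t} invariants of infinite global fields}, arXiv:0801.0972.

\bibitem[Sti09]{St} H. Stichtenoth, {\em Algebraic function fields and codes}, second edition, Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem[Tsf92]{Ts} M. Tsfasman, {\em Some remarks on the asymptotic number of points}, in Coding theory and algebraic geometry, Lecture Notes in Math. 1518, Springer, 1992, 178--192.

\bibitem[TV02]{TV} M. Tsfasman and S. Vl\u{a}du\c{t}, {\em Infinite global fields and the generalized Brauer--Siegel theorem}, Mosc. Math. J. {\bf 2} (2002), 329--402.

\end{thebibliography}

\end{document}
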